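\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\nabla}
\newcommand{\G}{\Gamma}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\abs}{\mathrm{abs}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\Err}{\mathrm{Err}\,\eta(\B_{\ev})}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\sdet}{sdet}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Gluing Formula for Refined Analytic Torsion]
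{Gluing Formula for Refined Analytic Torsion via Finite Propagation Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vertman's gluing formula for refined analytic torsion. The phase is determined by a symmetry of the odd-signature operator, and the modulus by finite propagation speed and linear algebra on eigenspaces. Neither the Cheeger-M\"uller Theorem nor any previously known gluing formula is used.
\end{abstract}

\maketitle

\section{Introduction}

Vertman [V1] adapted the refined analytic torsion of Braverman and Kappeler [BK] to manifolds with boundary. In [V2] he showed that for unitary flat bundles it is multiplicative, up to an explicit factor, when a manifold is cut along a hypersurface. His proof draws on the splitting theorem for eta-invariants of Kirk and Lesch [KL], on the Cheeger-M\"uller Theorem with and without boundary, and on a combinatorial gluing formula. Our purpose is to prove the same theorem without any of these results.

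The proof has three steps. First, Vertman's odd-signature operator anticommutes with an obvious involution, so its spectrum is symmetric and there is no spectral asymmetry to split. The same involution evaluates the Maslov triple index in the gluing formula.

Secondly, Poincar\'e duality turns one of the two long exact cohomology sequences into the adjoint of the other. A singular value decomposition then compares the refined torsion elements.

Thirdly, we prove the gluing formula for the Ray-Singer torsion, which is where the analysis lies. We replace the logarithm in the determinant by a rapidly decreasing function, built from a test function with compactly supported Fourier transform. By finite propagation speed this does not change the ratio of torsions at all. The torsion thereby becomes an absolutely convergent sum, which we differentiate one eigenspace at a time as the two pieces are decoupled.

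The formula of the third step is well known. For proofs in various degrees of generality see Vishik [Vi], Lesch [L], Br\"uning and Ma [BM], Puchol, Zhang and Zhu [PZZ], and Yan [Y]. The closest to ours is Lesch's simplification of Vishik's argument, which also covers singular spaces. The transmission conditions we use are Vishik's, and the rotation which fixes their domain is taken from [BL] and [L]. The argument in [L] goes through a Duhamel principle and heat expansions uniform in the parameter. Here these are replaced by the exact identity \eqref{wave}. No heat expansion or zeta function is needed for the intermediate boundary conditions, and no model problem on a cylinder is solved.

The variation argument is a finite-dimensional form of that of Ray and Singer [RS], and the treatment of small eigenvalues follows Quillen [Q]. Localization by the wave equation goes back to Cheeger, Gromov and Taylor [CGT], and was applied to determinants by Deitmar [De]. We claim no priority for the spectral symmetry, which is visible in the block form of the operator. For a different refined torsion on manifolds with boundary, and its comparison with Vertman's, see Huang and Lee [HL].

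We work under exactly the hypotheses of [V2]. Two points in the statement given there need interpretation, namely the sign conventions and a misprint in the triple index. They are addressed in Remarks \ref{signs} and \ref{misprint}.

\section{Setup for the Gluing Formula}

Let $M=M_1\cup_N M_2$ be a closed oriented Riemannian manifold of odd dimension $m=2r-1$, cut by a closed hypersurface $N$. Let $(E,\D,h^E)$ be the flat Hermitian bundle of a unitary representation of $\pi_1(M)$. We assume that the metric is a product on a collar $(-\epsilon,\epsilon)\times N$. Since $\D$ is flat and $h^E$ is parallel, normal parallel transport identifies $(E,\D,h^E)$ over the collar with a pullback from $N$. Hence the reflection of the collar acts on $E$-valued forms, and commutes with $\D$ and its formal adjoint $\D^t$. We put $\chi(N)=\sum_k(-1)^k\dim H^k(N,E)$.

Let $X$ be one of $M,M_1,M_2$. Denote by $D_{\rel}(X)$ and $D_{\abs}(X)$ the operator $D=\D+\D^t$ on forms of Sobolev class one whose tangential, respectively normal, part vanishes on $\partial X$. They are the odd and even parts of $D$ on the double of $X$, which for $X=M$ consists of two copies of $M$.

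We use the following standard facts, see [RS], [Gi], [CGT]. Both operators are self-adjoint, and elliptic regularity, Weyl's law and the Hodge theorem hold for them. We identify $H^*_{\rel/\abs}(X,E)$ with their kernels, equipped with the $L^2$ norm. Their wave groups $e^{itD}$ move supports by at most $|t|$. The zeta functions $\zeta_{k,\rel/\abs}$ of $D^2$ in degree $k$ are regular at zero. As the double is closed and odd-dimensional,
\begin{equation}\label{zeta0}
\zeta_{k,\rel}(0)+\zeta_{k,\abs}(0)=-d_k(X),
\end{equation}
where $d_k(X):=\dim H^k_{\rel}(X,E)+\dim H^k_{\abs}(X,E)$. The Ray-Singer torsions are given by
\[
\log T_{\rel/\abs}(X)=\frac12\sum_k(-1)^{k+1}k\,\zeta'_{k,\rel/\abs}(0).
\]
For $X=M$ we drop the subscript.

The chirality operator $\G=i^r(-1)^{k(k+1)/2}*$ on $k$-forms is a unitary involution. It satisfies $\G\D\G=\D^t$ and interchanges the two boundary conditions. The odd-signature operator of [V1] acts on $E\oplus E$-valued forms by
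\begin{equation}\label{B}
\B(X)=\begin{pmatrix}0&\G D_{\abs}(X)\\ \G D_{\rel}(X)&0\end{pmatrix}.
\end{equation}
Its square is $D_{\rel}^2\oplus D_{\abs}^2$. For its restriction $\B_{\ev}(X)$ to even forms, duality gives
\[
h(X):=\dim\ker\B_{\ev}(X)=\sum_{k\ \ev}d_k(X)=\dim H^*_{\rel}(X,E)=\dim H^*_{\abs}(X,E).
\]

A graded basis $e=(e_k)$ of a graded space $V$ defines an element $[e]$ of the line $\det V=\bigotimes_k(\det V^k)^{(-1)^k}$. Let
\[
\mu_X:\det H^*_{\rel}(X,E)\otimes\det H^*_{\abs}(X,E)\to\det\big(H^*_{\rel}(X,E)\oplus H^*_{\abs}(X,E)\big)
\]
be the fusion isomorphism of [BK]. The refined torsion element is
\begin{equation}\label{rhoG}
\rho_\G(X)=(-1)^{\sigma(X)}\mu_X([e]\otimes[\G e]),
\end{equation}
for any graded basis $e$ of $H^*_{\rel}(X,E)$. In the normalization of [V2, Section 8],
\[
\sigma(X)=\sum_{k<i}\dim H^i_{\rel}(X,E)\dim H^k_{\abs}(X,E)+\frac12\sum_{k<r}d_k(X)\big(d_k(X)+(-1)^{r-k}\big).
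\]

Let $\eta(X)$ be half the value at zero of the eta function of $\B_{\ev}(X)$, and put $\xi'(X)=\frac12\sum_k(-1)^kk\,(\zeta_{k,\rel}(0)+\zeta_{k,\abs}(0))$. A subscript $0$ on $\eta,\xi',h$ refers to the trivial line bundle. The definition of [V1, Corollary 4.9], with spectral cut at zero, reads
\begin{equation}\label{rhoan}
\rho_{\an}(X)=\frac{e^{-i\pi(\eta(X)+\xi'(X))}\;e^{i\pi\rk(E)(\eta_0(X)+h_0(X)/2+\xi'_0(X))}}{T_{\rel}(X)\,T_{\abs}(X)}\;\rho_\G(X).
\end{equation}
In [V2] the refined analytic torsion $\rho_{\an}(X,E)$ is the class of this element modulo multiplication by $e^{i\pi\rk E}$.

It remains to define the gluing map. Abbreviate
\[
H_1=H^*_{\rel}(M_1,E),\qquad H=H^*(M,E),\qquad H_2=H^*_{\abs}(M_2,E).
\]
Let $\CC$ be the complex of pairs of smooth forms on $M_1$ and $M_2$ with equal pullbacks to $N$. It computes $H$, see Lemma \ref{hodge}. Extension by zero and restriction give a short exact sequence $0\to\Omega^*_{\rel}(M_1,E)\to\CC\to\Omega^*(M_2,E)\to0$, where $\Omega^*_{\rel}$ denotes forms with vanishing pullback to $N$. Its long exact sequence is
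\[
\HH:\quad\cdots\to H_1^k\xrightarrow{\alpha_k}H^k\xrightarrow{\beta_k}H_2^k\xrightarrow{\delta_k}H_1^{k+1}\to\cdots.
\]
Interchanging $M_1$ and $M_2$ gives a sequence $\HH'$ with maps $\alpha',\beta',\delta'$.

Call graded bases $v,w,u$ of $H_1,H,H_2$ \emph{adapted} if in each term of $\HH$ the basis consists of a basis of a complement to the kernel of the outgoing map, followed by the image of the corresponding vectors of the preceding term. The canonical isomorphism $\Psi:\det H_1\otimes\det H_2\to\det H$ is defined by
\[
\Psi([v]\otimes[u])=(-1)^\nu[w].
\]
The integer $\nu$ is specified in [V2, Section 7], and its value will drop out. We define $\Psi'$ from $\HH'$ with the same $\nu$, listing the two groups of vectors in the opposite order. The torsion $\tau(\HH)$ is the length of the image of a unit vector under $\Psi$, and likewise for $\HH'$. Finally,
\begin{gather}
\Omega\big(\mu_{M_1}(y_1\otimes y_1')\otimes\mu_{M_2}(y_2'\otimes y_2)\big):=-\mu_M\big(\Psi(y_1\otimes y_2)\otimes\Psi'(y_2'\otimes y_1')\big),\label{Omega}\\
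\sgn:=\sigma(M_1)+\sigma(M_2)-\sigma(M)+1.\label{sign}
\end{gather}

\begin{remark}\label{signs}
The signs above are those effectively used in the computation of [V2, Section 8], so that \eqref{sign} is the expression printed there. In particular the minus sign in \eqref{Omega} is the one attributed there to the reordering of factors. If the vectors are listed in the same order in both sequences, as in [V2, Section 7], one must add $\sum_ir_ir_{i+1}$ to \eqref{sign}, where the $r_i$ are the ranks of the consecutive maps of $\HH$. Any other sign convention for $\rho_\G$ or $\Omega$ likewise changes \eqref{sign} by the corresponding exponent, and changes nothing else below.
\end{remark}

\section{The eta-invariant and the triple index}

By exactness of $\HH$, the number
\begin{equation}\label{kappa}
\kappa:=\tfrac12\big(h(M_1)+h(M_2)-h(M)\big)=\sum_k\rk\delta_k
\end{equation}
is an integer. So is its analogue $\kappa_0$ for the trivial line bundle. Let $Z=\diag(1,-1)$ act on $E\oplus E$.

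\begin{prop}\label{phase}
For $X=M,M_1,M_2$ we have
\[
\rho_{\an}(X)=\frac{e^{-i\pi mh(X)/2}\;e^{i\pi\rk(E)(m+1)h_0(X)/2}}{T_{\rel}(X)\,T_{\abs}(X)}\;\rho_\G(X).
\]
\end{prop}

\begin{proof}
By \eqref{B}, $Z$ preserves the domain of $\B_{\ev}(X)$ and anticommutes with it. The spectrum is therefore symmetric, and $\eta(X)=0$. By \eqref{zeta0} and $d_k=d_{m-k}$,
\[
\xi'(X)=\frac12\sum_k(-1)^{k+1}k\,d_k(X)=\frac12\sum_{k\ \ev}(m-2k)\,d_k(X)\equiv\frac m2h(X)\mod 2\Z.
\]
The same holds for the trivial line bundle. Insert this into \eqref{rhoan}.
\end{proof}

The next lemma serves only to express the phase in the terms of [V2]. Near $N$ the operator $\B_{\ev}$ has the form $\gamma(\partial_x+A)$, with $\gamma$ unitary and $\gamma^2=-I$. On $L^2$ boundary values, let $P$ be the orthogonal projection whose kernel is the boundary condition of $\B_{\ev}(M_1)$. Let $P_j$ be the Calder\'on projector, that is, the orthogonal projection onto the boundary values of solutions of $\B_{\ev}u=0$ on $M_j$.

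We recall the triple index from [KL, Sections 2 and 6]. The projections $P,P_1,P_2$ are Lagrangian, meaning that $\gamma Q\gamma^*=I-Q$. The range of a Lagrangian projection $Q$ is the graph of a unitary map $\Phi(Q):\ker(\gamma-i)\to\ker(\gamma+i)$. A pair $(Q,S)$ is Fredholm if $-1$ is not in the essential spectrum of $\Phi(Q)\Phi(S)^*$. The multiplicity of the eigenvalue $-1$ is then
\[
n(Q,S)=\dim(\ker Q\cap\im S)=n(S,Q).
\]
For a path of Fredholm pairs, $\Mas(Q_t,S)$ is the net number of eigenvalues of $\Phi(Q_t)\Phi(S)^*$ which cross $-e^{i\varepsilon}$ clockwise, for small $\varepsilon>0$.

The pair $(P,P_1)$ is Fredholm and $(I-P_2)-P_1$ is compact. There is thus a path $Q_t$ of Lagrangian projections from $P_1$ to $I-P_2$ with $Q_t-P_1$ compact, and for every such path
\begin{equation}\label{triple}
\tau_\mu(I-P_2,P,P_1)=n(P_1,P)+\Mas(Q_t,P)-\Mas(Q_t,P_1).
\end{equation}

\begin{lemma}\label{maslov}
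$\tau_\mu(I-P_2,P,P_1)=\kappa$.
\end{lemma}

\begin{proof}
On boundary values, $Z$ commutes with $P,P_1,P_2$ and anticommutes with $\gamma$. Hence $ZQ_tZ$ is a second admissible path, and $\Phi(ZQZ)=Z\Phi(Q)^*Z$. For $S=P$ or $P_1$ it follows that $\Phi(ZQ_tZ)\Phi(S)^*$ is conjugate to the inverse of $\Phi(Q_t)\Phi(S)^*$. The two Maslov indices together therefore count the net number of eigenvalues entering a small arc about $-1$:
\[
\Mas(Q_t,S)+\Mas(ZQ_tZ,S)=n(I-P_2,S)-n(P_1,S).
\]
Adding \eqref{triple} for the two paths, and using $n(P_1,P_1)=0$, we get
\[
2\tau_\mu(I-P_2,P,P_1)=n(P,P_1)+n(I-P_2,P)-n(I-P_2,P_1).
\]
These three numbers are the dimensions of $\ker P\cap\im P_1$, $\im P_2\cap\im P$ and $\im P_2\cap\im P_1$. Note that $\im P$ is the boundary condition $\ker P$ with the two copies of $E$ interchanged. By unique continuation, the dimensions are thus $h(M_1)$, $h(M_2)$ and $h(M)$.
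\end{proof}

\begin{remark}\label{misprint}
In [V2] the first argument of $\tau_\mu$ is printed as $I-P_1$. The theorem of [KL] quoted there has $I-P_2$, and $(I-P_1,P_1)$ is not a Fredholm pair for $m>1$. We therefore read $I-P_2$. As a check, that theorem and the spectral symmetry give the same value as Lemma \ref{maslov}.
\end{remark}

\section{Splitting formula for the refined torsion element}

\begin{lemma}\label{adjoint}
The adjoints of $\alpha,\beta,\delta$ are $\G\beta'\G,\ \G\alpha'\G,\ \G\delta'\G$, respectively.
\end{lemma}

\begin{proof}
The class of a closed form is its harmonic projection. For harmonic forms $a\in H_1$, $b\in H$, $c\in H_2$ this gives
\[
\langle\alpha a,b\rangle=\langle a,b\rangle_{M_1}=\langle\G a,\beta'\G b\rangle,\qquad
\langle\beta b,c\rangle=\langle b,c\rangle_{M_2}=\langle\G b,\alpha'\G c\rangle.
\]
Extend $a$ and $c$ to smooth forms $\tilde a,\tilde c$ on $M$. Then $\D\tilde c$ is supported in $M_1$ and represents $\delta c$, while $\D\G\tilde a$ is supported in $M_2$ and represents $\delta'\G a$. Hence
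\[
\langle\delta c,a\rangle=\langle\D\tilde c,\tilde a\rangle_M=\langle\G\tilde c,\D\G\tilde a\rangle_M=\langle\G c,\delta'\G a\rangle.\qedhere
\]
\end{proof}

\begin{prop}\label{algebra}
We have $\tau(\HH')=\tau(\HH)$ and
\[
\Omega\big(\rho_\G(M_1)\otimes\rho_\G(M_2)\big)=(-1)^{\sgn}\,\tau(\HH)^2\,\rho_\G(M).
\]
\end{prop}

\begin{proof}
Apply the singular value decomposition to each map of $\HH$. We obtain orthonormal bases $v,w,u$ of $H_1,H,H_2$ which become adapted once the vectors in the images are multiplied by the singular values. Thus
\[
\Psi([v]\otimes[u])=(-1)^\nu\tau(\HH)[w].
\]
Here $\tau(\HH)$ is the product of the nonzero singular values, with exponent $(-1)^k$ for those of $\alpha_k$ and $\delta_k$, and $(-1)^{k+1}$ for those of $\beta_k$.

By Lemma \ref{adjoint}, the bases $\G u,\G w,\G v$ play the same role for $\HH'$, with the two groups of vectors in the opposite order. The singular values of $\alpha_k,\beta_k,\delta_k$ reappear as those of $\beta'_{m-k},\alpha'_{m-k},\delta'_{m-k-1}$. As $m$ is odd, they keep their exponents. Hence $\Psi'([\G u]\otimes[\G v])=(-1)^\nu\tau(\HH)[\G w]$. Now use \eqref{rhoG} with $e=v,\G u,w$, together with \eqref{Omega}.
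\end{proof}

\section{Transmission conditions and finite propagation speed}

We write forms on $M$ as pairs $u=(u_1,u_2)$ and denote by $x$ the distance to $N$. On the collar, reflection turns $u$ into a $\C^2$-valued form on $[0,\epsilon)\times N$, with boundary value $u_{\mathrm{tan}}+dx\wedge u_{\mathrm{nor}}$. For $0\le\theta\le\pi/2$ put
\[
O_\theta=\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\qquad
\ell_\theta=\C\begin{pmatrix}\sin\theta\\ \cos\theta\end{pmatrix}=O_\theta\ell_0.
\]
Vishik's transmission conditions are
\begin{equation}\label{bc}
u_{\mathrm{tan}}\text{ takes values in }\ell_\theta,\qquad u_{\mathrm{nor}}\text{ takes values in }\ell_\theta^\perp.
\end{equation}
Let $\CC_\theta$ be the complex of smooth pairs satisfying the first condition. Let $D_\theta$ be $D$ on the pairs of Sobolev class one satisfying both. Then $\CC_{\pi/4}=\CC$, and
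\begin{gather*}
D_0=D_{\rel}(M_1)\oplus D_{\abs}(M_2),\qquad D_{\pi/2}=D_{\abs}(M_1)\oplus D_{\rel}(M_2),\\
D_{\pi/4}=D(M).
\end{gather*}
The last equality holds because $dx$ changes sign across $N$, so that for $\theta=\pi/4$ the conditions say that the boundary values of $u_1$ and $u_2$ agree.

\begin{lemma}\label{hodge}
\textup{(i)} $D_\theta$ is self-adjoint with discrete spectrum. The eigenspaces of $D_\theta^2$ are graded subcomplexes of $\CC_\theta$, invariant under $\D^t$. The orthogonal projections onto them are chain maps, and the one onto $\ker D_\theta$ induces an isomorphism in cohomology.

\textup{(ii)} The eigenvalues $\lambda_{k,1}(\theta)\le\lambda_{k,2}(\theta)\le\dots$ of $|D_\theta|$ in degree $k$ are Lipschitz in $\theta$, with a common constant. If the endpoints of a bounded interval are not eigenvalues of $|D_{\theta_0}|$, the corresponding spectral projections satisfy $\|\Pi_\theta-\Pi_{\theta_0}\|=O(|\theta-\theta_0|)$.
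\end{lemma}

\begin{proof}
Let $\psi(x)$ be a smooth real function equal to $1$ near $0$ and to $0$ near $\epsilon$. Let $U_\theta$ be multiplication by $O_{\theta\psi(x)}$ on the collar and the identity elsewhere. It is unitary, preserves degrees, and maps the domain of $D_0$ onto that of $D_\theta$. Moreover
\[
U_\theta^{-1}D_\theta U_\theta=D_0+\theta(Y+Y^*),\qquad Y=\psi'(x)\,O_{\pi/2}\,dx\wedge{},
\]
and $Y$ is bounded. This gives self-adjointness and discreteness. It also gives (ii), by the min-max principle and the contour integral for $\Pi_\theta$.

The conditions \eqref{bc} are the relative condition on the $\ell_\theta^\perp$-component and the absolute condition on the $\ell_\theta$-component. So elliptic regularity holds, $\D$ preserves the first condition, and $\D^t$ preserves the second. Also $\langle\D u,v\rangle=\langle u,\D^tv\rangle$ if $u$ satisfies the first and $v$ the second.

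The usual proof of the Hodge theorem now applies. If a smooth $u$ and $Du$ both satisfy \eqref{bc}, then so do $\D u$ and $\D^tu$. Hence the eigenspaces are graded and invariant under $\D$ and $\D^t$. Green's formula shows that the projections commute with $\D$, and $\D^tD_\theta^{-2}$ contracts the complement of the kernel.
\end{proof}

Let $p$ be multiplication by the indicator function of $M_1$. We write $\Tr_k$ for the trace in degree $k$ and $\Str=\sum_k(-1)^k\Tr_k$. Put $\chi_1=\sum_k(-1)^k\dim H_1^k$.

\begin{prop}\label{local}
Let $g$ be an even Schwartz function with Fourier transform supported in $(-\epsilon/2,\epsilon/2)$. Then $\Tr_kg(D_\theta)$ does not depend on $\theta$, and
\[
\Str\big(p\,g(D_\theta)\big)=g(0)\big(\chi_1+\chi(N)\sin^2\theta\big).
\]
\end{prop}

\begin{proof}
Let $q$ be multiplication by the indicator function of $\{x<\epsilon/2\}$. We claim that for $|t|<\epsilon/2$
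\begin{equation}\label{wave}
e^{itD_\theta}=e^{itD_0}(1-q)+O_\theta\,e^{itD_0}q\,O_\theta^{-1},
\end{equation}
where the last term acts on forms over the collar. By density it suffices to test this on smooth $u$ supported in $\{x>\epsilon/2\}$ or in $\{0<x<\epsilon/2\}$. In the first case $e^{itD_0}u$ vanishes near $N$. In the second case $e^{itD_0}O_\theta^{-1}u$ stays in the collar, where $O_\theta$ commutes with $D$ and carries the boundary conditions of $D_0$ to those of $D_\theta$. In both cases the right side of \eqref{wave} gives a solution of $\dot u=iD_\theta u$ with the correct initial value, which proves the claim.

By Fourier inversion,
\[
g(D_\theta)=g(D_0)(1-q)+O_\theta\,g(D_0)q\,O_\theta^{-1}.
\]
These operators are of trace class by Weyl's law, and the first assertion follows. On the collar $g(D_0)q$ is a diagonal matrix $\diag(K_1,K_2)$. The upper left entry of its conjugate is $K_1\cos^2\theta+K_2\sin^2\theta$. So $\Str(p\,g(D_\theta))$ is an affine function of $\sin^2\theta$.

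At $\theta=0$ and $\theta=\pi/2$ this function equals $\Str g(D_{\rel}(M_1))$ and $\Str g(D_{\abs}(M_1))$. The nonzero eigenspaces are acyclic, so these values are $g(0)$ times the relative and the absolute Euler characteristic of $M_1$. The latter two are $\chi_1$ and $\chi_1+\chi(N)$.
\end{proof}

\section{Splitting formula for the Ray-Singer torsion}

Fix a real function $f$ as in Proposition \ref{local} with
\[
f(0)=1,\qquad\int_0^\infty f'(t)\log t\,dt=0.
\]
For instance, take $f(t)=(1+ct^2)f_0(t)^2$, where $f_0$ is a real even Schwartz function with $f_0(0)=1$ and Fourier support in $(-\epsilon/4,\epsilon/4)$. The second condition is then an affine equation for $c$ with slope $-\int_0^\infty tf_0^2\,dt\ne0$. Put
\[
\Lambda(\lambda)=\int_\lambda^\infty f(t)\,\frac{dt}t,\qquad
L(\theta)=\sum_k(-1)^{k+1}k\sum_{\lambda_{k,n}(\theta)>0}\Lambda\big(\lambda_{k,n}(\theta)\big).
\]
The function $\Lambda$ decreases rapidly at infinity, so the sum converges absolutely. Integration by parts gives $\Lambda(\lambda)=-\log\lambda+o(1)$ as $\lambda\to0$.

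\begin{lemma}\label{mellin}
$\log T(M)-\log T_{\rel}(M_1)-\log T_{\abs}(M_2)=L(\pi/4)-L(0)$.
\end{lemma}

\begin{proof}
By the choice of $f$,
\[
\mathfrak m(z):=\int_0^\infty t^{z-1}f(t)\,dt=-\frac1z\int_0^\infty t^zf'(t)\,dt=\frac1z+O(z).
\]
Fix a degree $k$. Let braces denote the value at $\theta=\pi/4$ minus the value at $\theta=0$, and let $\lambda$ run over the positive $\lambda_{k,n}(\theta)$. For $0<t\le1$, Proposition \ref{local} applies to $f(t\,\cdot)$. It shows that $\{\sum_\lambda f(t\lambda)\}$ is the constant $-\{\dim H^k(\CC_\theta)\}$. Hence for $\operatorname{Re}z>m$
\[
\mathfrak m(z)\,\{\zeta_k(z/2)\}=-\frac{\{\dim H^k(\CC_\theta)\}}z+\int_1^\infty t^{z-1}\Big\{\sum_\lambda f(t\lambda)\Big\}\,dt.
\]
The integral is entire. Comparing constant terms at $z=0$ gives $\frac12\{\zeta_k'(0)\}=\{\sum_\lambda\Lambda(\lambda)\}$.
\end{proof}

We need one fact from linear algebra. For a finite-dimensional complex $(V,d)$ with inner product, put $T(V)=\prod_k\prod_\lambda\lambda^{(-1)^kk}$, where $\lambda$ runs over the positive eigenvalues of $|d+d^*|$ in degree $k$. If $\xi\in\det V$ corresponds to $\bar\xi$ under the canonical isomorphism $\det V\cong\det H^*(V)$, then
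\begin{equation}\label{finite}
|\xi|=|\bar\xi|\,T(V).
\end{equation}
Indeed, $V$ is an orthogonal sum of harmonic lines and two-term complexes $\C\xrightarrow{\lambda}\C$, for which this is clear. For a degree-preserving isomorphism $\varphi$ we write $|\sdet\varphi|=\prod_k\det(\varphi_k^*\varphi_k)^{(-1)^k/2}$. This is the norm of the induced map of determinant lines.

Next we choose an element of $\det H^*(\CC_\theta)$. Let $0\le\theta\le\pi/4$ and $s=\tan\theta$. Choose for $c\in H_2$, linearly and preserving degrees, a smooth form $\mathcal Ec$ on $M_1$ with the same pullback to $N$ as $c$, such that $\D\mathcal Ec$ is the harmonic form $\delta c$. This is achieved by correcting an arbitrary extension by an element of $\Omega^*_{\rel}(M_1,E)$.

Let $W_\theta$ be the space $W=H_1\oplus H_2=\ker D_0$ with differential $(a,c)\mapsto(s\,\delta c,0)$. Then
\[
J_\theta:W_\theta\to\CC_\theta,\qquad J_\theta(a,c)=(a+s\,\mathcal Ec,\;c),
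\]
is a chain map. It maps $0\to H_1\to W_\theta\to H_2\to0$ to the exact sequence $0\to\Omega^*_{\rel}(M_1,E)\to\CC_\theta\to\Omega^*(M_2,E)\to0$, so it is a quasi-isomorphism by the five lemma. Fix a unit vector $\omega\in\det W$, and let $\omega_\theta$ be its image under
\[
\det W\cong\det H^*(W_\theta)\cong\det H^*(\CC_\theta)=\det\ker D_\theta.
\]

For $s=1$ this composite is $\pm\Psi$. To see this, take adapted bases $v=(a,\delta c)$, $w=(b,\alpha a)$, $u=(c,\beta b)$. The first isomorphism cancels $c$ against $\delta c$. The second sends $a$ to $\alpha a$, and $\beta b$ to $b$ modulo $\im\alpha$. Therefore
\begin{equation}\label{ends}
|\omega_0|=1,\qquad|\omega_{\pi/4}|=\tau(\HH).
\end{equation}

\begin{prop}\label{variation}
The function $F(\theta)=\log|\omega_\theta|+L(\theta)$ is continuous on $[0,\pi/4]$. For $\theta>0$ it is differentiable, with $s\,dF/ds=\chi(N)\sin^2\theta$.
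\end{prop}

\begin{proof}
Fix $\theta_0$ and put $s_0=\tan\theta_0$. Write $F=\sum_\lambda F_\lambda$, where $\lambda$ runs over zero and the distinct positive eigenvalues of $|D_{\theta_0}|$. Here $F_\lambda$ collects the terms of $L$ with $\lambda_{k,n}(\theta_0)=\lambda$, and $F_0$ also contains $\log|\omega_\theta|$.

By Lemma \ref{hodge}(ii), on a fixed neighborhood of $\theta_0$ the eigenvalues belonging to any $\lambda>0$ stay above $\lambda/2$. By Weyl's law and the decay of $\Lambda'$, the $F_\lambda$ with $\lambda>0$ therefore have summable Lipschitz constants there. So both assertions may be proved term by term.

For fixed $\lambda$ and $\theta$ near $\theta_0$, let $V_\theta$ be the spectral subspace of $|D_\theta|$ for a small interval about $\lambda$, and let $\Pi_\theta$ be the projection onto it.

\smallskip
\emph{The derivative at $\theta_0>0$.} The rescaling $G=(s/s_0)p+(1-p)$ is a chain isomorphism $\CC_{\theta_0}\to\CC_\theta$. The chain map $\varphi=\Pi_\theta G:V_{\theta_0}\to V_\theta$ differs from the inclusion of $V_{\theta_0}$ by $O(|\theta-\theta_0|)$, so it is an isomorphism. Write $\approx$ for equality up to $O(|\theta-\theta_0|^2)$. For a unit vector $u\in V_{\theta_0}$,
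\[
\|\varphi u\|^2=\|Gu\|^2-\|(1-\Pi_\theta)Gu\|^2\approx1+2\log(s/s_0)\,\langle pu,u\rangle.
\]
Consequently
\begin{equation}\label{sdet}
\log|\sdet\varphi|\approx\log(s/s_0)\,\Str(p\,\Pi_{\theta_0}).
\end{equation}

If $\lambda>0$, the complexes are acyclic, and \eqref{finite} gives $T(V_\theta)=|\sdet\varphi|\,T(V_{\theta_0})$. Since $\Lambda(\lambda')=\Lambda(\lambda)-f(\lambda)\log(\lambda'/\lambda)+O(|\lambda'-\lambda|^2)$, we obtain
\[
F_\lambda(\theta)-F_\lambda(\theta_0)\approx f(\lambda)\log|\sdet\varphi|.
\]

If $\lambda=0$, then $V_\theta=\ker D_\theta$, because $\CC_\theta\cong\CC_{\theta_0}$. The map $\varphi$ is the one induced by $G$ in cohomology. From $GJ_{\theta_0}(a,c)=J_\theta((s/s_0)a,c)$ we see that it sends $\omega_{\theta_0}$ to $\pm(s/s_0)^{\chi_1}\omega_\theta$. Hence
\[
F_0(\theta)-F_0(\theta_0)=\log|\sdet\varphi|-\chi_1\log(s/s_0).
\]
Summing over $\lambda$, we conclude from \eqref{sdet} and Proposition \ref{local} that at $\theta_0$
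\[
s\,\frac{dF}{ds}=\Str\big(p\,f(D_{\theta_0})\big)-\chi_1=\chi(N)\sin^2\theta_0.
\]

\smallskip
\emph{Continuity at $\theta_0=0$.} Only $\lambda=0$ remains to be considered. The chain map $\varphi=\Pi_\theta J_\theta:W_\theta\to V_\theta$ tends to the identity of $W=V_0$. For small $\theta$ it is therefore an isomorphism, and $|\sdet\varphi|\to1$. The image of $\omega$ in $\det V_\theta$ corresponds to $\omega_\theta$, so \eqref{finite} gives $|\omega_\theta|\,T(V_\theta)=|\sdet\varphi|$. Since $\Lambda(\lambda')+\log\lambda'\to0$ as $\lambda'\to0$,
\[
F_0(\theta)=\log\big(|\omega_\theta|\,T(V_\theta)\big)+o(1)\longrightarrow0=F_0(0).\qedhere
\]
\end{proof}

\begin{thm}[Gluing formula for scalar analytic torsion]\label{scalar}
\[
\frac{T(M)\,\tau(\HH)}{T_{\rel}(M_1)\,T_{\abs}(M_2)}=2^{\chi(N)/2}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{mellin} and \eqref{ends}, the logarithm of the left side is $F(\pi/4)-F(0)$. By Proposition \ref{variation} this equals $\chi(N)\int_0^1s\,(1+s^2)^{-1}ds=\frac12\chi(N)\log2$.
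\end{proof}

\section{Gluing formula for Refined Analytic Torsion}

We can now assemble the main theorem of [V2].

\begin{thm}[Gluing formula for Refined Analytic Torsion]
Let $M=M_1\cup_NM_2$ be a closed oriented Riemannian manifold of odd dimension $m$, with product metric near $N$. Let $E$ be the flat bundle of a unitary representation of $\pi_1(M)$. With $\Omega$ and $\sgn$ as in \eqref{Omega} and \eqref{sign},
\[
\Omega\big(\rho_{\an}(M_1,E)\otimes\rho_{\an}(M_2,E)\big)=2^{\chi(N)}\,e^{i\pi(\sgn-\Err)}\,\rho_{\an}(M,E),
\]
where
\[
\Err=\tau_\mu(I-P_2,P,P_1)+\frac{m-1}2\big(h(M_1)+h(M_2)-h(M)\big)
\]
and $h(X)=\dim\ker\B_{\ev}(X)$. The identity already holds for the representatives \eqref{rhoan}. Moreover $\Err=m\sum_k\rk\delta_k$.
\end{thm}

\begin{proof}
By Propositions \ref{phase} and \ref{algebra} and by \eqref{kappa}, the element $\Omega(\rho_{\an}(M_1)\otimes\rho_{\an}(M_2))$ equals $\rho_{\an}(M)$ times
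\[
\frac{T(M)\,\tau(\HH)}{T_{\rel}(M_1)\,T_{\abs}(M_2)}\cdot
\frac{T(M)\,\tau(\HH')}{T_{\rel}(M_2)\,T_{\abs}(M_1)}\cdot
e^{i\pi(\sgn-m\kappa)}\cdot e^{i\pi\rk(E)(m+1)\kappa_0}.
\]
Each fraction equals $2^{\chi(N)/2}$, by Theorem \ref{scalar} and its counterpart with $M_1$ and $M_2$ interchanged. The last factor is $1$, since $m+1$ is even and $\kappa_0$ is an integer. Finally, Lemma \ref{maslov} gives $\Err=\kappa+(m-1)\kappa=m\kappa$.
\end{proof}

\section{References}

{\parindent=0pt \parskip=2mm

[BK] M. Braverman, T. Kappeler, \emph{Refined analytic torsion as an element of the determinant line}, Geom. Topol. 11, 139--213 (2007).

[BL] J. Br\"uning, M. Lesch, \emph{On the $\eta$-invariant of certain nonlocal boundary value problems}, Duke Math. J. 96, 425--468 (1999).

[BM] J. Br\"uning, X. Ma, \emph{On the gluing formula for the analytic torsion}, Math. Z. 273, 1085--1117 (2013).

[CGT] J. Cheeger, M. Gromov, M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Diff. Geom. 17, 15--53 (1982).

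[De] A. Deitmar, \emph{Regularized and $L^2$-determinants}, arXiv:dg-ga/9511009.

[Gi] P. B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah-Singer Index Theorem}, second edition, CRC Press (1995).

[HL] R.-T. Huang, Y. Lee, \emph{The comparison of two constructions of the refined analytic torsion on compact manifolds with boundary}, arXiv:1208.1566.

[KL] P. Kirk, M. Lesch, \emph{The $\eta$-invariant, Maslov index, and spectral flow for Dirac-type operators on manifolds with boundary}, Forum Math. 16, 553--629 (2004).

[L] M. Lesch, \emph{A gluing formula for the analytic torsion on singular spaces}, Anal. PDE 6, 221--256 (2013), arXiv:1203.2793.

[PZZ] M. Puchol, Y. Zhang, J. Zhu, \emph{Scattering matrices and analytic torsions}, Anal. PDE 14, 77--134 (2021).

[Q] D. Quillen, \emph{Determinants of Cauchy-Riemann operators over a Riemann surface}, Funct. Anal. Appl. 19, 31--34 (1985).

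[RS] D. B. Ray, I. M. Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. 7, 145--210 (1971).

[V1] B. Vertman, \emph{Refined analytic torsion on manifolds with boundary}, arXiv:0808.0416.

[V2] B. Vertman, \emph{Gluing formula for refined analytic torsion}, arXiv:0808.0451.

[Vi] S. Vishik, \emph{Generalized Ray-Singer conjecture I. A manifold with a smooth boundary}, Comm. Math. Phys. 167, 1--102 (1995).

[Y] J. Yan, \emph{A new proof of gluing formula for analytic torsion forms}, arXiv:2301.02591.

}

\end{document}
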